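# Dip, bump and cut-off in the power spectrum of ultralight dark matter with an axionlike potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** An axion released near the top of its cosine potential produces a bump in the mass power spectrum. Existing descriptions of the bump are numerical, are calibrated on numerical solutions, or estimate only its growth exponent. We derive the late-time transfer function from the Klein-Gordon equation, with no fitted parameter, in three asymptotic regimes. For every misalignment angle, the departure from cold dark matter starts with a $k^2$ term and a $k^3$ excess, and we give both coefficients. Near the hilltop, the spectrum below the Jeans wavenumber is fixed by two universal functions, and we prove the inequalities that imply an enhanced growth and a displaced cut-off. Around the Jeans wavenumber we obtain the exponent, the prefactor and the phase of the transfer function. A threshold for the appearance of the bump follows, which is sharp in the large-mass limit.

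## I. Introduction

The clustering of matter on small scales is one of the few probes of the nature of dark matter. An ultralight free field clusters like cold dark matter (CDM) at long wavelengths and has a cut-off in its mass power spectrum (MPS) [1]. This case can now be computed very accurately [2]. An axion has instead the potential

$$V(\phi)=m^2f^2\,[1+\cos(\phi/f)] .\tag{1}$$

Linares Cedeño, González-Morales and Ureña-López [3] evolved this model with a Boltzmann code. For large values of $\lambda=3/(8\pi Gf^2)$ they found a bump in the MPS and a cut-off displaced to larger wavenumbers, and they traced the bump to a tachyonic instability. Further numerical studies appear in Refs. [4,5].

Several analytical descriptions exist. Zhang and Chiueh obtained the leading long-wavelength solution for the free field [6]. They also treated the instability by a WKB method, with a quartic truncation of the potential and a fitted onset time [7]. The small-amplitude regime is studied in Ref. [8] as well. Arvanitaki *et al.* [9] gave a parametric formula for the enhancement that uses empirical input. The Floquet exponents of the full cosine [10] have been integrated over the expansion to estimate the amplification [11]. Winch *et al.* [12] reproduce the bump with a negative triangular pulse in the sound speed, fitted to numerical solutions. To our knowledge, the amplitude and phase of the late-time transfer function have not been derived analytically for the full potential.

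Our aim is to derive them. To do so we 1) write the perturbation equation as an exact dynamical system that is regular at the turning points of the field, and 2) solve it by matched asymptotics, with estimates of the remainders, from the hilltop to matter domination.

We use the standard small-scale approximation [13]. Radiation is a perfect fluid that sources the metric at horizon entry, baryons are neglected, and corrections of order $k_{\rm eq}/k$ are dropped, where $k_{\rm eq}=a_{\rm eq}H_{\rm eq}$. Initial conditions are adiabatic. No numerical solution is used.

## II. Background Dynamics

Let $t$ be cosmic time in units of $1/m$, with a dot for $d/dt$, and let $\theta=\pi-\phi/f$ be the angle measured from the minimum. During radiation domination,

$$\ddot\theta+g\dot\theta+\sin\theta=0,\qquad g=\frac{3}{2t},\tag{2}$$

with $\theta(0)=\theta_i\in(0,\pi)$ and $\dot\theta(0)=0$. The energy $E=\dot\theta^2/2+1-\cos\theta$ obeys $\dot E=-g\dot\theta^2$.

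Write $p=E/2=\sin^2(\alpha/2)$, so that $\alpha$ is the oscillation amplitude. The undamped pendulum has action and frequency

$$\mathcal J=\frac8\pi j,\qquad j=\mathsf E-(1-p)\mathsf K,\qquad \omega=\frac{dE}{d\mathcal J}=\frac{\pi}{2\mathsf K},\tag{3}$$

where $\mathsf K$ and $\mathsf E$ are complete elliptic integrals of parameter $p$. We shall use

$$\frac{dj}{dp}=\frac{\mathsf K}{2},\qquad \frac{d\mathsf K}{dp}=\frac{j}{2p(1-p)},\qquad \langle\dot\theta^2\rangle=\omega\mathcal J,\qquad \omega=1-\frac{\mathcal J}8+O(\mathcal J^2),$$

where brackets denote the average over an undamped cycle.

Away from the separatrix $E=2$, averaging is accurate to second order. Let $\Psi$ be a smooth function of $\sqrt{\mathcal J}$ and the angle variable, even under $\dot\theta\to-\dot\theta$. Then $\Psi-\langle\Psi\rangle$ is the derivative of an odd function along the undamped flow. Friction adds $g$ times an odd function, which has zero mean and is again a total derivative up to $O(t^{-2})$. Hence $\Psi=\langle\Psi\rangle+\dot\Psi_1+O(t^{-2})$, with $\Psi_1$ bounded.

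We apply this to $d\ln(t^{3/2}\mathcal J)/dt=g[1-\dot\theta^2/(\omega\mathcal J)]$. It gives $\mathcal J=J[1+g\times(\text{odd})+O(t^{-2})]$, where $J=At^{-3/2}$ and $A(\theta_i)$ is a constant. A second application, with $z=t^{3/4}\dot\theta$, gives

$$z^2/A=\omega(J)+\dot\Psi_2+O(t^{-2}),\tag{4}$$

with $\Psi_2$ bounded.

We define the onset time $t_*$ by $J(t_*)=8/\pi$. The late-time density is $m^2f^2J$, so the present abundance fixes

$$A=\frac8\pi t_*^{3/2}=\frac{\lambda\,\Omega_{\phi0}}{2^{3/2}\,\Omega_{r0}^{3/4}}\left(\frac{H_0}{m}\right)^{1/2}.\tag{5}$$

For $m=10^{-22}$ eV and $\lambda=10^5$, this gives $t_*\simeq6$.

We also need some standard features of the hilltop limit $\theta_i\to\pi$ [14]. The first zero of $\theta$ is at $t_1\simeq-\ln(\pi-\theta_i)$. While $\theta\ge\pi/2$, integration of Eq. (2) gives $|\dot\theta|\le(2t/5)\sin\theta$, and $E<2$ gives $|\dot\theta|\le\sqrt2\sin\theta$. Therefore

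$$\frac{\dot z}{z}=\frac{\sin\theta}{|\dot\theta|}-\frac g2\ge\frac{0.7}{\sqrt2}.\tag{6}$$

The rest of the descent takes a time of order one.

Let swing $n$ be the interval between the $n$th and $(n+1)$th zeros of $\theta$, and let $\varepsilon_n$ be $2-E$ at its turning point. Each passage through the minimum dissipates an energy $g\pi\mathcal J$, so that

$$\varepsilon_n\simeq12n/t_1\qquad(n\ll t_1),\tag{7}$$

and the swing lasts a time $O(|\ln\varepsilon_n|)$.

A swing changes $2-E$ by a fraction $O(1/n)$. Integrals over it therefore differ from their undamped values by a fraction $O(1/n)$. With the undamped values $\ln(t^{3/2}\mathcal J)$ would not change between turning points, so its actual change is $O(\ln t_1/nt_1)$. Summing over $n$ gives $t_*-t_1=O(\ln^2t_*)$, and $\mathcal J/J\to1$ for all $t\ge t_1$.

## III. Linear Density Perturbations and Mass Power Spectrum

For a comoving wavenumber $k$ in the radiation era, define

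$$\nu=\frac{k^2}{2ma^2H},\qquad x=\frac{k}{\sqrt3\,aH}=\sqrt{\frac{4\nu t}{3}},\qquad X=x(t_*),\qquad \zeta=\ln x+\gamma-\frac12,\tag{8}$$

where $\gamma$ is Euler's constant. The quantity $\nu$ is constant, and $\nu\sim1$ marks the Jeans wavenumber. A prime denotes $d/d\zeta=2t\,d/dt$.

We work in the synchronous gauge, where the CDM contrast is minus one half of the trace of the metric perturbation. We call this contrast $D$ and normalize it so that $D-\zeta\to0$ inside the horizon. The adiabatic solution [13] has $D(0)=0$ and

$$S\equiv D'=1-\frac{2\sin x}{x}+\frac{2(1-\cos x)}{x^2}=x^2\left|\int_0^1(1-s)e^{ixs}ds\right|^2.\tag{9}$$

The last form shows that $S\ge0$ and $x^2/4-x^4/72\le S\le x^2/4$. With $Y=t^{3/4}\delta\theta$ and $F=\dot D=S/2t$, the linearized Klein-Gordon equation is

$$\ddot Y+\left(\cos\theta+\frac{3}{16t^2}+\frac\nu t\right)Y=Fz.\tag{10}$$

The adiabatic mode is its retarded solution.

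**Passage through equality.** The transfer function $T$ is the late-time ratio of the axion contrast $\delta$ to that of CDM, so the ratio of the two spectra is $T^2$. Let $x_{\rm eq}=\sqrt{2/3}\,k/k_{\rm eq}$. We assume $X^3\ll x_{\rm eq}$, which makes the self-interaction negligible by equality, as Eq. (21) will show.

Set $a/a_{\rm eq}=1/\sinh^2s$. The usual subhorizon equation with self-gravity and gradient pressure [1] becomes

$$\frac{d^2\delta}{ds^2}=\left(\frac{6}{\sinh^2s}-4\nu^2\right)\delta .$$

This Pöschl-Teller equation has the solution $e^{-2i\nu s}(3\coth^2s+6i\nu\coth s-1-4\nu^2)$. It tends to $2(1+i\nu)(1+2i\nu)(a/4a_{\rm eq})^{i\nu}$ at early times and to $3a/a_{\rm eq}$ at late times. CDM is the limit $\nu\to0$ of the solution that starts as $\sin(\nu\zeta)/\nu$. A radiation-era solution $\delta=\sin(\nu\ln x+\beta)$ thus gives

$$T=\frac{\sin[\nu\ln(4x_{\rm eq})+\beta-\psi]}{L\,\mathcal N},\tag{11}$$

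where

$$L=\ln(4x_{\rm eq})+\gamma-\tfrac72,\qquad \mathcal N=\sqrt{(1+\nu^2)(1+4\nu^2)},\qquad\psi=\arctan\nu+\arctan2\nu .$$

In particular, if $\delta\to\mathcal G\sin(\nu\zeta)/\nu+\mathcal M\cos\nu\zeta$ in the radiation era, then for small $\nu$

$$T=\mathcal G\,\frac{\sin\nu L}{\nu L}+\frac{\mathcal M}{L}\cos\nu L+O(\nu^2).\tag{12}$$

The leading free-field solution of Ref. [6] corresponds to $\mathcal G=1$ and $\mathcal M=0$. We now state our three results, and then derive them.

**Result A (any angle, long wavelengths).** At fixed $\theta_i$, as $\nu\to0$ and with $\ell=\ln(1/\nu)$,

$$\mathcal G=1+X^3+O(\nu^2\ell^3),\qquad \mathcal M=-\frac{\tau\nu}{6}-\frac{11}{6}X^3+O(\nu^2\ell^3).\tag{13}$$

The constant $\tau(\theta_i)$ is the $k$-independent integral (22). It tends to $3\pi/8$ as $\theta_i\to0$, and $\tau/t_*\to1$ as $\theta_i\to\pi$. For $\nu L\ll1$,

$$T\simeq1-\frac{\tau\nu}{6L}+\left(1-\frac{11}{6L}\right)X^3-\frac{\nu^2L^2}{6}.\tag{14}$$

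The $k^2$ and $k^3$ terms are complete. The $k^4$ term is given at leading order in $L$.

**Result B (hilltop, below the Jeans wavenumber).** Regard $\omega$ as a function of $x\ge X$ through $j=(X/x)^3$, so that it rises from 0 to 1. Consider the system

$$\delta'=S+\frac{\Pi}{\omega},\qquad \Pi'=x^2\omega'\,\delta,\qquad \delta=\Pi=0\ \text{ at }x=X.\tag{15}$$

Define $G(X)$ and $M(X)$ by $\delta\to G\zeta+M$ as $x\to\infty$. As $t_*\to\infty$, uniformly for bounded $X$,

$$\mathcal G=G(X)+o(X^3),\qquad\mathcal M=M(X)+o(X^2).\tag{16}$$

For every $X>0$, $G(X)>1$ and $M(X)<0$.

**Result C (hilltop, around the Jeans wavenumber).** As $t_*\to\infty$ at fixed $\nu$,

$$T=\frac{e^{\Sigma X-\nu/3}}{XL\,\mathcal N\sqrt{2\nu\sinh2\pi\nu}}\left[\mathcal W\sin\Phi+o\!\left(|\mathcal W|+X^{-1}\right)\right],\tag{17}$$

where

$$\Sigma=\frac1{2\sqrt3}\int_0^\pi j^{-1/3}\,d\alpha\simeq2.25,$$

$$\Phi=\nu\ln\frac{4\pi x_{\rm eq}}{3X^3}+\arg\Gamma(1+2i\nu)-\psi,$$

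$$\mathcal W=S(X)-\frac{\nu}{(2t_*)^{\nu/2}}\int_0^{t_*}\sqrt{2\pi t}\;\mathrm I_{5/4}(t)\,\mathrm W_{\nu/2,1/4}(2t)\,F\,dt .$$

Here $\mathrm I$ is a modified Bessel function and $\mathrm W$ is a Whittaker function.

**An exact dynamical system.** Split the coefficient of $Y$ in Eq. (10) as $U+Q$, and let $u$ solve $\ddot u+Uu=0$. Define

$$R=u^2+\dot u^2,\qquad B=\frac{u\dot Y-\dot uY}{A},\qquad \sigma=\frac{uY+\dot u\dot Y}{R},$$

so that $Y=\sigma u-AB\dot u/R$. Differentiation gives

$$\begin{aligned}\dot B&=\frac{zu}{A}F-Q\frac{u^2}{A}\sigma+Q\frac{u\dot u}{R}B,\\ \dot\sigma&=\left(c+Q\frac{A\dot u^2}{R^2}\right)B-Q\frac{u\dot u}{R}\sigma+\frac{z\dot u}{R}F,\end{aligned}\qquad c=\frac{A(1-U)(u^2-\dot u^2)}{R^2}.\tag{18}$$

Since $R>0$, this system has no singularity at the turning points. We use two choices of $u$:

- The *velocity frame* has $u=z$. The time derivative of Eq. (2) shows that $Q=\nu/t+3/(2t^2)$.
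- The *phase frame* has $Q=\nu/t$. Here $u$ is the solution of the homogeneous $k=0$ equation for which $u-z\to0$ as $t\to\infty$.

In both frames $\sigma$ is a local time shift of the oscillation, and $B\to\delta$ at late times.

**The small-amplitude stage.** Let $\eta=J+1/t\ll1$, and write $(u,\dot u)=\sqrt R\,(\cos\chi,-\sin\chi)$. In the velocity frame $R=2A[1+O(\eta)]$, $\dot\chi=1+O(\eta)$ and $1-U=J\sin^2\chi+O(\eta^2)$. Hence

$$c=\tfrac12J\sin^2\chi\cos2\chi+O(\eta^2).$$

To construct the phase frame, we integrate the velocity-frame system with $\nu=F=0$ backwards from $(B,\sigma)=(0,1)$ at infinity. The solution is $B_u=g[1+O(\eta)]$ and $\sigma_u=1+J/8+O(\eta^2)$, that is,

$$u=(1+J/8)\,z-\tfrac12g\dot z+O(\sqrt A\,\eta^2).$$

The expansions above therefore hold in the phase frame too. When we multiply by $z$ and use Eq. (4), the mean terms linear in $J$ cancel:

$$zu/A=1+\dot\Psi_3+O(\eta^2),\qquad \Psi_3=\tfrac12\sin2\chi+O(\eta).\tag{19}$$

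With $v=-2\nu\sigma$, the phase-frame system reads

$$\begin{aligned}B'&=\frac{zu}{A}S+(1+\cos2\chi)v-\nu B\sin2\chi+O(\eta|v|+\nu\eta|B|),\\ v'&=-\left(\tfrac32x^2J\cos2\chi+2\nu^2\right)B\sin^2\chi+\nu(S+v)\sin2\chi+O\!\left(x^2\eta^2|B|+\nu\eta S+\nu\eta|v|\right).\end{aligned}\tag{20}$$

Since $J=(8/\pi)(X/x)^3$, its average is

$$B'=S+v,\qquad v'=\left(\frac{3X^3}{\pi x}-\nu^2\right)B.\tag{21}$$

The last coefficient is proportional to $-k_{\rm eff}^2$ of Ref. [3].

We need the error of this average for bounded $X$ and small $\nu$, between a matching point $x_m$ and $x_f=\nu^{-3}$. On this interval the propagator of Eq. (21) grows at most linearly in $\zeta$. For the initial data used below, iteration then gives $|B|\lesssim D$ and $|v|\lesssim X^3\min(x,1)+\nu^2\ell^2$.

Keep the source $zuS/A$ exact, and integrate each remaining oscillating term by parts, which gains a factor $1/\chi'\simeq1/2t$. The accumulated error, including the whole $\nu^2$ term, is of order

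$$\int_{x_m}^{x_f}(x^2\eta^2+\nu\eta+\nu^2)\,D\,\frac{dx}{x}=O\!\left(\frac{X^6}{x_m^2}+\nu^2\ell^2\right).$$

This bounds the error in $\mathcal G$. For $\mathcal M$ the integrand carries an extra factor $1+|\zeta|$. Beyond $x_f$ the solution oscillates freely with frequency $\nu$. Up to $O(\nu^2\ell^3)$, we can read off $\mathcal G=1+v$ and $\mathcal M=B-D-v\zeta$ at $x_f$.

**Derivation of A.** At fixed $\theta_i$ we have $\eta=O(1/t)$. Equation (19) then defines a constant $\tau$ through

$$\int_0^t\frac{zu}{A}\,dt=t-\tau+\tfrac12\sin2\chi+O(1/t).\tag{22}$$

Match at a fixed time, so that $X^6/x_m^2=O(\nu^2)$. Until that time $Y=O(\nu)$, so $v=O(\nu^2)$ and $B=\int(zu/A)F\,dt+O(\nu^2)$.

By Eq. (9), $F(0)=\nu/6$, $|\dot F|\lesssim\min(\nu^2,t^{-2})$ and $\int|\ddot F|\,dt=O(\nu^2)$. Two integrations by parts give, at late times,

$$\int_0^t\frac{zu}{A}F\,dt=D-\frac{\tau\nu}{6}+O(\nu^2\ell).$$

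The axion thus misses the growth that CDM accumulates during a time $\tau$.

To the required accuracy, Eq. (21) gives $dv=(3X^3/\pi)\,D\,dx/x^2$. Termwise Mellin transformation of Eq. (9) yields

$$\int_0^\infty D\,x^{s-2}dx=\frac{2\Gamma(s)\sin(\pi s/2)}{(3-s)(1-s)^2}=\frac\pi3\left[1+\left(\tfrac73-\gamma\right)s+\dots\right].\tag{23}$$

Hence $\mathcal G-1=\int dv=X^3$, and the further contribution to $\mathcal M$ is $-\int\zeta\,dv=-\frac{11}{6}X^3$. This establishes Eq. (13).

For $\theta_i\to0$ the background is linear. We may normalize it so that $A=1/\pi$, $z=-\sqrt t\,\mathrm J_{5/4}(t)$ and $u=-\sqrt t\,\mathrm Y_{1/4}(t)$, in terms of Bessel functions. Since $\mathrm Y_{1/4}=\mathrm J_{1/4}-\sqrt2\,\mathrm J_{-1/4}$, the Weber-Schafheitlin integral [15] gives

$$\int_0^\infty t^{-s}\frac{zu}{A}\,dt=\frac{2^{1-s}\,\Gamma(s-1)\,\Gamma(\frac74-\frac s2)\,\Gamma(\frac32-\frac s2)}{\Gamma(\frac34+\frac s2)\,\Gamma(\frac12+\frac s2)}\,\sin\frac{\pi s}2 .$$

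By Eq. (22), the continuation of the left side to $s=0$ is $-\tau$. The right side tends to $-3\pi/8$. The hilltop limit of $\tau$ is obtained below.

**Derivation of B.** We start in the velocity frame, with $\hat B=B/\nu t_*$ and $\hat\sigma=\sigma/\nu t_*^2$. Bounded $X$ means that $Q=O(t_*^{-2})$ for $t\sim t_*$. Also $0\le F\le\nu/6$ at all times.

*First descent.* For $t\le t_1$, the ratio $\sigma_0=Y/z$ obeys

$$\ddot\sigma_0+2\frac{\dot z}{z}\dot\sigma_0+Q\sigma_0=F.\tag{24}$$

As $\dot Q<0$, Eq. (6) gives

$$\frac{d}{dt}\left(\dot\sigma_0^2+Q\sigma_0^2\right)\le2F\dot\sigma_0-4\frac{\dot z}{z}\dot\sigma_0^2\lesssim\nu^2 .$$

The last part of the descent changes the resulting bound by at most a constant factor. Thus $\dot\sigma_0=O(\nu t_*^{1/2})$ and $\sigma_0=O(\nu t_*^{3/2})$ at $t_1$, and both $\hat B$ and $\hat\sigma$ are $O(t_*^{-1/2})$ there.

*Near the separatrix.* Consider the swings $n\le\varrho t_*$, with $\varrho$ small. On each of them $\int(z^2/A)\,dt\lesssim1$ and

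$$\int\left(|c|+\frac{QA}{R}\right)dt\lesssim\int\frac{dt}{\dot\theta^2+\sin^2\theta}\lesssim\frac1{\varepsilon_n}\lesssim\frac{t_*}{n}.$$

The terms of Eq. (18) that contain $z\dot z/R$ add up to $O(1/t_*)$ over all these swings. As long as $|\hat\sigma|\le1$, the other terms change $\hat B$ by $O(1/t_*)$ and $\hat\sigma$ by $O(|\hat B|/n)$ per swing. Summation gives

$$|\hat B|\lesssim t_*^{-1/2}+n/t_*,\qquad|\hat\sigma|\lesssim t_*^{-1/2}\ln t_*+\varrho .$$

This confirms $|\hat\sigma|\le1$. Both variables leave this region with size $O(\varrho)+o(1)$.

*Large oscillations.* From there to $t=\Lambda t_*$, with $\Lambda$ fixed, the scaled system has bounded coefficients in the slow time $t/t_*$, and ordinary averaging applies. Equation (4) gives $\langle z^2/A\rangle=\omega$.

To find $\langle c\rangle$, set $F=Q=0$ and switch off the friction. Equation (18) then describes a neighboring orbit with excess energy $JB$, whose time shift drifts at the rate $\delta\omega/\omega$. Hence $\langle c\rangle=(J/\omega)\,d\omega/dE=-\dot\omega/(g\omega^2)$. This is the adiabatic sound speed squared of Ref. [16]. The averaged system is

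$$\dot B=\omega(F-Q\sigma),\qquad\dot\sigma=-\frac{\dot\omega}{g\omega^2}B.\tag{25}$$

Since $Q=\nu/t-\dot g$, the variables $\delta=B/\omega-g\sigma$ and $\Pi=\omega v$ obey Eq. (15). The coefficients $1/\omega$ and $\omega'$ are integrable at $x=X$. Letting $\varrho\to0$ therefore selects the solution with zero initial data.

*Late times.* At $t=\Lambda t_*$ we pass to the phase frame. This replaces $B$ by $\sigma_uB-B_u\sigma$, which differs from $\delta$ by $O(X^2/\Lambda^2)$, and it changes $v$ by $O(X^4/\Lambda)$. From then on both the exact solution and that of Eq. (15) follow Eq. (21) within the error found above, with $x_m^2=\Lambda X^2$. By Eq. (19), averaging the source changes $B$ by $O(\nu+X^2/\Lambda^2)$. Taking $t_*\to\infty$ and then $\Lambda\to\infty$ gives Eq. (16).

For small $X$, the first iterate of Eq. (15) and the integral (23) give

$$G=1+X^3+O(X^4),\qquad M=-X^2/8+O(X^3).\tag{26}$$

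Since $X^2/8=\nu t_*/6$, comparison with Eq. (13) shows that $\tau/t_*\to1$.

*Proof that $G>1$.* Equation (15) is equivalent to

$$\delta(x)=D(x)-D(X)+\int_X^x\left[\int_{x_1}^x\frac{dx_2}{x_2\,\omega(x_2)}\right]x_1^2\,\delta(x_1)\,d\omega(x_1).$$

The iteration of this Volterra equation converges, because $1/\omega$ has only a logarithmic singularity at $X$ and $d\omega/dx\propto x^{-4}$ at infinity. Every iterate is positive and increasing. Hence $G=1+\int x^2\delta\,d\omega>1$.

*Proof that $M<0$.* The velocity $v=\Pi/\omega$ is a running average of the increasing function $x^2\delta$, so it increases. Integration by parts gives

$$M=-D(X)-\int\zeta\,dv .$$

This is negative if $X\ge x_0$, where $x_0=e^{1/2-\gamma}$ is the zero of $\zeta$. If $X<x_0$, dropping the range $x>x_0$ gives $M<\delta(x_0)-D(x_0)$. It remains to show that $\delta<D$ on $[X,x_0]$.

We first show that $1-\omega\le j$. The frequency is the arithmetic-geometric mean of $1$ and $\sqrt{1-p}$, so $\omega\ge(1-p)^{1/4}$. For $p\le0.09$ we have $1-\omega\le p/2\le\pi p/4\le j$. For $p\ge0.09$,

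$$1-j=\frac\pi4\int_p^1\frac{dp}{\omega}\le\frac\pi3(1-p)^{3/4}\le(1-p)^{1/4}\le\omega .$$

In particular $1-\omega\le(X/x)^2$. As long as $\delta\le D\le x^2/8$, it follows that

$$v=\int_X^x\left[1-\frac{\omega(x_1)}{\omega(x)}\right]d(x_1^2\delta)\le X^2\left(\delta+2\int\delta\,d\zeta\right)\le\frac{X^2x^2}{4}.$$

Then $\delta-D\le X^2x^2/8-D(X)$. This is strictly negative on $[X,x_0]$, because $x_0^2<0.86$ and $D(X)\ge(X^2/8)(1-X^2/36)$. So $\delta$ cannot reach $D$ on this interval, and $M<0$.

**Derivation of C.** Now $X\sim\sqrt{t_*}$ is large, and the first swings cannot be averaged. We use the velocity frame and the variable $w=S+v$. The pair $(B,w)$ obeys the homogeneous equations of $(B,v)$, apart from the sources $\dot S$ and $O(1/tx^2)$. Weighted by the inverse of the growth found below, these sources shift the initial value of $w$ by $O(\ln t_*/t_*)=o(1/X)$. We drop them.

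*First descent.* Near the hilltop $z\propto\sqrt{2\pi t}\,\mathrm I_{5/4}(t)\simeq e^t$. The decaying solution of the homogeneous Eq. (10) is $\mathrm W_{\nu/2,1/4}(2t)\simeq(2t)^{\nu/2}e^{-t}$. Its Wronskian with $Y$ equals $\int_0^t\mathrm WzF\,dt$. With this normalization of $z$, the Wronskian also equals $(2t)^{\nu/2}[2\sigma_0+O(1/t)]$.

By Eq. (24), $\dot w=O(1/t)$ until the end of the descent. Since $t_1-t_*=O(\ln^2t_*)$, we find

$$w(t_1)=\mathcal W+o(1/X).$$

Equation (24) also gives $w'\simeq S'-\nu w$ for $t\gg1$. At large $X$, therefore, $\mathcal W$ is the sum of a term proportional to $X^{-\nu}$ and the acoustic term $-2\sin X/X$.

*First swings.* Let $b=2t_*B/\pi$. A passage through the minimum has $\int(z^2/A)\,dt=\pi$, and sends $b\to b+w$.

Near the $n$th turning point, $U=-1$ and $|\dot\theta|=\sqrt{2\varepsilon_n}\,|\sinh\Delta t|$, with $\Delta t$ measured from that point. Hence $c=-J/(\varepsilon_n\cosh^22\Delta t)$ and $\int c\,dt=-J/\varepsilon_n$. With Eq. (7), the turning point sends $w\to w+(2\nu/3n)\,b$. All other terms vanish as $t_*\to\infty$ at fixed $n$.

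Starting from $b=0$, these two steps form the recursion of the Laguerre polynomials. After $n$ turning points,

$$w=\mathcal W\,\mathrm L_n(-2\nu/3)\simeq\mathcal W\,e^{-\nu/3}\frac{e^{y}}{\sqrt{2\pi y}},\qquad y=\sqrt{8\nu n/3}.\tag{27}$$

The last form is Perron's asymptotic formula for $n\gg1$ [17].

*Large oscillations.* For $n\gg1$, Eq. (25) gives $B'=\omega w$ and $w'=\mu^2B/\omega$, with $\mu^2=x^2\omega'/\omega$. The growing WKB solution is $w\propto\sqrt{\mu/\omega}\;e^y$, where $y=\int\mu\,d\zeta$ is measured from $x=X$.

The prefactor survives the corrections to this description. Rescale $B$ and $w$ so that the two off-diagonal couplings over swing $n$ are equal. They are then of order $n^{-1/2}$, with relative error $O(1/n)$. The diagonal terms of Eq. (18), the commutator of the two couplings, and the change of rescaling between swings are all traceless and $O(1/n)$. They enter the growth exponent only at second order. The error is thus $O(n^{-3/2})$ per swing, which is summable. For $n\gtrsim t_*$ the same count gives $O(1/\mu)$ per $e$-fold.

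From Eq. (3), $\omega'/\omega=3j^2/[\mathsf K^2p(1-p)]$ and $d\zeta=-\mathsf K\,dp/6j$. Therefore

$$dy=-\frac{x\,d\alpha}{2\sqrt3},\qquad x=Xj^{-1/3},$$

and the total exponent is $\Sigma X$. For $1\ll n\ll t_*$, this $y$ coincides with that of Eq. (27), and $\mu/\omega=2X^2/\pi y$. Matching gives

$$w=\frac{\mathcal We^{-\nu/3}}{2X}\sqrt{\frac\mu\omega}\;e^{y},\qquad B=\frac{\omega w}{\mu}.\tag{28}$$

*Small oscillations.* For $J\ll1$, Eq. (21) reduces to the modified Bessel equation of order $2i\nu$ in the variable $q=(12X^3/\pi x)^{1/2}$ (compare Refs. [7,8]). It overlaps with the WKB solution for $X^{2/7}\ll x/X\ll X^2$, where $\mu J\ll1\ll\mu$. There $\mu=q/2$ and $y=\Sigma X-q$. Since $\mathrm K_{2i\nu}(q)\simeq\sqrt{\pi/2q}\,e^{-q}$, Eq. (28) continues to

$$\delta=\frac{\mathcal W\,e^{\Sigma X-\nu/3}}{\sqrt\pi\,X}\,\mathrm K_{2i\nu}(q).$$

At late times $q\to0$, and

$$\mathrm K_{2i\nu}(q)\to\sqrt{\frac{\pi}{2\nu\sinh2\pi\nu}}\;\sin\left[\nu\ln\frac{\pi x}{3X^3}+\arg\Gamma(1+2i\nu)\right].$$

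The rule (11) now gives Eq. (17).

## IV. Discussion and conclusions

The two features found numerically in Ref. [3] follow from Result B. Let $t_*$ and $L$ grow with $r=L/t_*$ fixed. The transfer function and its first node then satisfy

$$T\to G(X)\,\frac{\sin(3rX^2/4)}{3rX^2/4},\qquad \nu_{\rm node}=\frac{\pi}{L+M/G+o(1)}.\tag{29}$$

The free field has its node at $\pi/[L+o(1)]$. Because $G>1$, the axion has more power than the free field of the same mass throughout the main lobe. Because $M<0$, its cut-off lies at a larger wavenumber. By Eq. (26) there is also an excess over CDM for every $r$. At large $r$ this excess peaks at $X\simeq8/r^2$, with height $T-1\simeq128/r^6$.

A tachyonic phase does not by itself guarantee a bump. The cubic term in Eq. (14) must exceed the quadratic dip and the gradient pressure together. At large $L$, the discriminant condition for this is

$$\mathcal B\equiv\frac{64\,t_*^3}{3\,\tau L}=\frac{\pi^2A^2}{3\,\tau L}>1,\tag{30}$$

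with $A$ given in terms of $\lambda$ by Eq. (5).

This threshold is asymptotically sharp. Take $L\to\infty$ at fixed $\mathcal B$ in the hilltop regime, and put $X=s/L$. Equations (12), (16) and (26) give

$$L^3(T-1)\to s^2\left(-\frac18+s-\frac{2s^2}{\mathcal B}\right).$$

The errors are relative to each term, so the dip dominates as $s\to0$ and the gradient pressure dominates from $s\gg1$ to the first node. For $\mathcal B<1$ there is no excess before that node. For $\mathcal B>1$ the excess occupies the interval between $s_\pm=(\mathcal B/4)(1\pm\sqrt{1-1/\mathcal B})$. Since $L\simeq\frac12\ln(m/H_{\rm eq})$ in this limit, the critical angle for the main bump depends on the mass.

References [3] and [6,7] attributed the bump to $\lambda$ and to the initial angle, respectively. At fixed mass and abundance, Eq. (5) ties the two together. The cubic excess and the phase $\Phi$ can be computed from $m$ and $\lambda$ without knowing $\theta_i$, whereas the dip records the onset of the oscillations through $\tau$. A free field has no $k^3$ term, so no choice of its mass reproduces an axion spectrum. This extends to every $\lambda>0$ the non-degeneracy that Ref. [3] observed in one example.

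As a rough check, take $m=10^{-22}$ eV and $\lambda=1.3\times10^5$, with $\Omega_{\phi0}=0.26$, $\Omega_{r0}=9.2\times10^{-5}$, $a_{\rm eq}=3\times10^{-4}$ and $h=0.675$. With $k$ in Mpc$^{-1}$, we have $\nu\simeq(k/8.2)^2$, $X\simeq0.375k$ and $x_{\rm eq}\simeq80k$. The condition $\Phi=\pi$ places the first node at $k\simeq12.7h$/Mpc. It lies just beyond the half-power point $11.2h$/Mpc reported in Ref. [3], as it should.

These results have definite limits. The fiducial model has $t_*\simeq6$–$7$ and $L\simeq5$, so the hilltop amplitudes can receive sizable corrections, and Eq. (30) is only indicative at that mass. We have evaluated $\tau$ only at the two ends of the range of $\theta_i$. We have not treated the resonance at $\nu\gg1$ [9,11]. Baryons and neutrino free streaming must be included before a comparison with Lyman-$\alpha$ data. Equations (13), (16) and (17) supply limits against which Boltzmann codes and effective fluid models for the potential (1) can be tested.
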